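\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\Set}{\operatorname{Set}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Enumerations, Forbidden Pivot-Minors,\\ and the Speed of Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pivoting and local complementation preserve the splits of a graph. The classes
closed under these operations range from distance-hereditary graphs, which the
split-decomposition enumerates exactly, to classes whose prime nodes have no
known description.

We determine the possible orders of growth of all these classes. Forbidding one
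bipartite graph as a pivot-minor, or any one graph as a vertex-minor, leaves only
$n^{O(n)}$ graphs on $n$ vertices. The best earlier bound we know is
$2^{n^{2-\varepsilon}}$. Every other proper pivot-minor-closed class has
$2^{n^2/4+O(n)}$ graphs, and almost all of them differ from a bipartite graph by
a matrix of bounded rank. The proofs use no structure theorem for the excluded
minor.

We also show that every hereditary class of bounded rank-width has a growth
constant, whatever its forbidden induced subgraphs. Finally, we give a grammar
for parity graphs, which answers a question of Bahrani and Lumbroso.
\end{abstract}

\section*{Introduction}

A class of graphs is often specified by what its members must not contain. How
much this says about the \emph{speed} of the class, that is, its number $f_n$ of
graphs on the vertex set $\{1,\dots,n\}$, depends on the notion of containment.
\begin{enumerate}
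\item \emph{Minors.} One forbidden minor forces $f_n\le c^n n!$, by a theorem of
  Norine, Seymour, Thomas and Wollan~\cite{NSTW}.
\item \emph{Induced subgraphs.} For an infinite proper class,
  $f_n=2^{(1-1/r+o(1))n^2/2}$ for some integer $r\ge1$~\cite{Alekseev,BT}. When
  $r=1$, Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} prove
  $f_n\le 2^{n^{2-\varepsilon}}$, and this form of bound cannot be improved in
  general.
\item \emph{Pivot-minors and vertex-minors.} These are the analogues of minors
  for dense graphs~\cite{Oum}. We know of no general bound for them beyond those
  for induced subgraphs.
\end{enumerate}
This paper is about the third kind of containment.

\subsection*{Split-decomposition and forbidden pivot-minors.}

Chauve, Fusy and Lumbroso~\cite{CFL} enumerated distance-hereditary graphs
through their split-decomposition trees. Bahrani and Lumbroso~\cite{BL} did the
same for subclasses defined by forbidden induced subgraphs, and asked how far one
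can go once prime nodes are allowed. They later handled cacti, whose prime nodes
are cycles~\cite{BL2}.

Pivot-minors give a general setting for this question. Pivoting preserves every
split. Distance-hereditary graphs, graphs of rank-width at most $k$, circle
graphs, bipartite graphs and parity graphs all form pivot-minor-closed classes.
The prime nodes of such a class are in general unknown. Our main result is that
the class can nevertheless be counted, to the following precision.

\begin{theorem}[Speeds of pivot-minor-closed classes]\label{thm:main}
Let $\cF$ be a pivot-minor-closed class that does not contain all graphs.
\begin{enumerate}
\item[(a)] If $\cF$ omits some bipartite graph, there is a constant $C$ such
  that $f_n\le n^C f_{n-1}$ for all $n\ge2$. In particular $f_n\le n^{Cn}$.
\item[(b)] If $\cF$ contains all bipartite graphs, then $f_n=2^{n^2/4+O(n)}$.
  Moreover, almost every graph of $\cF$ has a vertex partition into two parts
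  that both induce adjacency matrices of bounded rank over $\FF$.
\end{enumerate}
\end{theorem}

Distance-hereditary graphs show that (a) is tight up to the value of $C$.
Bipartite graphs show that the term $O(n)$ in (b) is needed. For vertex-minors,
case (b) disappears and case (a) divides in two.

\begin{theorem}[Speeds of vertex-minor-closed classes]\label{thm:vm}
Let $\cF$ be a vertex-minor-closed class that does not contain all graphs. If
$\cF$ contains all circle graphs, then $n^{(2-o(1))n}\le f_n\le n^{O(n)}$.
Otherwise $(f_n/n!)^{1/n}$ converges to a finite limit.
\end{theorem}

The closest earlier work is as follows. Geelen's structural conjecture predicts
that graphs without a given vertex-minor are built from low-rank perturbations of
circle graphs, and a structure theorem of this kind has been announced as
forthcoming~\cite{BGMMW}. Assuming the conjecture, Davies and Jena~\cite{DJ}
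prepare the associated graph states with $O(n\log n)$ two-qubit gates, which
amounts to a conditional description of each graph by $O(n\log^2 n)$ bits.
Pivot-minors of bipartite graphs correspond to minors of binary matroids, for
which a structure theory was announced by Geelen, Gerards and Whittle~\cite{GGW}.
One expects these two theories to yield factorial bounds in their respective
settings. We use neither, and Theorem~\ref{thm:main} covers both settings as well
as general pivot-minors. For graphs that also exclude a subgraph $K_{s,s}$, a
factorial bound follows from the degree bound of Campbell, Davies and
Hickingbotham~\cite{CDH}.

The proof of Theorem~\ref{thm:main}(a) is short. A vertex can be removed either
by deleting it, or by pivoting on an incident edge and then deleting it. Either
removal may lose a linear number of bits. We show that one of the two always
loses only $O(\log n)$ bits. Two ingredients come from elsewhere: the use of
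bounded VC-dimension in minor-closed classes, as in~\cite{DHKMU}, and the coding
of a neighbourhood as a Boolean function of a few others, due to Atminas,
Collins, Lozin and Zamaraev~\cite{ACLZ}.

\subsection*{Outline of paper.}

Section~\ref{sec:prelim} gives the definitions and the results that we quote.
Section~\ref{sec:forbidden} turns a forbidden pivot-minor into forbidden patterns
of edges. Sections~\ref{sec:factorial} and~\ref{sec:bipartite} prove the two
parts of Theorem~\ref{thm:main}. Section~\ref{sec:width} shows that hereditary
classes of bounded rank-width have growth constants, and deduces
Theorem~\ref{thm:vm}. Section~\ref{sec:conclusion} lists what remains open.
Appendix~\ref{app:parity} enumerates parity graphs exactly.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Graph definitions.}

Graphs are finite and simple, and classes are closed under isomorphism. A class
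is \emph{proper} if it omits some graph, and \emph{hereditary} if it is closed
under vertex deletion. We write $\cF_n$ for the set of graphs of $\cF$ on
$\{1,\dots,n\}$, and $f_n=|\cF_n|$. Logarithms are in base~2.

All matrices are over $\FF$, and we identify sets with their indicator vectors.
If $A$ is the adjacency matrix of $G$, then $A[X,Y]$ is its submatrix with rows
$X$ and columns $Y$, and $A[X]=A[X,X]$. The \emph{rank} of $G$ is the rank of
$A$. A vertex set $P$ is \emph{nonsingular} if $A[P]$ is invertible. A
\emph{split graph} is a graph whose vertices can be partitioned into a clique and
an independent set; this notion is unrelated to the split-decomposition.

\subsection{Pivot-minors and vertex-minors.}

Let $uv$ be an edge of $G$, and let $W=V(G)\setminus\{u,v\}$. Let $y\in\FF^W$ be
the neighbourhood of $v$ in $W$, and let $z\in\FF^W$ be that of $u$.
\emph{Pivoting} on $uv$ produces the graph $G\wedge uv$ in which $uv$ is an edge,
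$u$ has neighbourhood $y$ in $W$, $v$ has neighbourhood $z$ in $W$, and the
adjacency matrix on $W$ is
\begin{equation}\label{eq:pivot}
  A[W]+yz\tr+zy\tr .
\end{equation}
A \emph{pivot-minor} of $G$ is a graph obtained from $G$, up to isomorphism, by
pivots and vertex deletions.

\emph{Local complementation} at a vertex complements the subgraph induced by its
neighbours. A \emph{vertex-minor} is obtained by local complementations and
vertex deletions. Pivoting on $uv$ is the same as complementing locally at $u$,
$v$ and $u$ in turn, so every pivot-minor is a vertex-minor~\cite{Oum}.

\subsection{Split-decomposition and rank-width.}

The \emph{cut-rank} of $X\subseteq V(G)$ is the rank of $A[X,V(G)\setminus X]$.
It is invariant under local complementation and subadditive on disjoint unions.
A \emph{split} of a connected graph is a cut of rank~1 with at least two vertices
on each side.

A graph has \emph{rank-width} at most $k$ if its vertices are the leaves of a
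rooted binary tree in which the set of leaves below each node has cut-rank at
most $k$. We call these sets \emph{clusters}. Distance-hereditary graphs are the
graphs of rank-width at most~1~\cite{Oum}. A class has bounded rank-width exactly
when it has bounded clique-width~\cite{OS}. A \emph{circle graph} is an
intersection graph of chords of a circle.

\begin{known}[Geelen, Kwon, McCarty and Wollan~\cite{GKMW}]
A vertex-minor-closed class that omits a circle graph has bounded rank-width.
\end{known}

\subsection{Shattering and hereditary classes.}

A family $Z\subseteq\FF^W$ \emph{shatters} $I\subseteq W$ if the restrictions
$z_I$, for $z\in Z$, take all $2^{|I|}$ values. The Sauer--Shelah
lemma~\cite{Sauer,Shelah} states that a family shattering no set of size $t$ has
at most $\sum_{i<t}\binom{|W|}{i}$ members. A graph is \emph{$U(k)$-free} if no
set of $k$ vertices is shattered by the neighbourhoods of the vertices outside
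it.

\begin{known}[Alon, Balogh, Bollob\'as and Morris~{\cite[Lemma~7, Theorems~2
and~1, Lemma~10]{ABBM}}]\leavevmode
\begin{enumerate}
\item[(A1)] If a hereditary class omits a bipartite graph, a split graph and the
  complement of a bipartite graph, then its members are $U(k)$-free for some
  fixed $k$.
\item[(A2)] For each $k$ there is $\varepsilon>0$ such that, for large $n$, at
  most $2^{n^{2-\varepsilon}}$ graphs on $\{1,\dots,n\}$ are $U(k)$-free.
\item[(A3)] Suppose that a hereditary class contains all bipartite graphs, but
  omits a $3$-colourable graph, a split graph and the complement of a bipartite
  graph. Then there are $k$ and $\varepsilon>0$ such that almost every
  $n$-vertex member $G$ has a partition $(S_0,S_1,S_2)$ with
  $|S_0|\le n^{1-\varepsilon}$ and with $G[S_1]$ and $G[S_2]$ both $U(k)$-free.
\item[(A4)] For all $\alpha>0$ and $s$ there are $b$ and $\delta>0$ with the
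  following property. Among any $b$ subsets of a finite set $S$ that pairwise
  differ in at least $\alpha|S|$ elements, there are $s$ whose Venn diagram has
  at least $\delta|S|$ elements in each of its $2^s$ cells.
\end{enumerate}
\end{known}

\noindent The hypothesis of (A3) implies that the class has colouring number~2,
which is the hypothesis used in~\cite{ABBM}.

\section{Characterization \& Forbidden Pivot-Minors}\label{sec:forbidden}

\subsection{Elementary lemmas.}

The first two lemmas are standard linear algebra.

\begin{lemma}[Reconstruction from a basis]\label{lem:basis}
If $A[X,Y]$ has rank $r$, there are $r$-sets $X'\subseteq X$ and $Y'\subseteq Y$
such that
\[
  A[X,Y]=A[X,Y']\,A[X',Y']^{-1}A[X',Y].
\]
A graph of rank $r$ is determined by the positions and contents of $r$ suitable
rows of its adjacency matrix.
\end{lemma}

\begin{proof}
Let $X'$ index a basis of the rows and $Y'$ a basis of the columns. Then
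$A[X',Y']$ is invertible, and the formula expresses each row in the chosen basis.
For a symmetric matrix we may take $Y'=X'$.
\end{proof}

\begin{lemma}[Schur complements]\label{lem:schur}
Let $P$ and $U$ be disjoint vertex sets of $G$, with $P$ nonsingular. Then
\[
  A[U]+A[U,P]\,A[P]^{-1}A[P,U]
\]
is the adjacency matrix of a pivot-minor of $G$. Moreover, a graph of rank
$r\ge2h$ has a nonsingular set of size $2h$, and it has at least
$\lfloor r/4h\rfloor$ disjoint such sets.
\end{lemma}

\begin{proof}
By~\eqref{eq:pivot}, pivoting on an edge and deleting its two ends takes the
Schur complement of the corresponding $2\times2$ block. A nonempty nonsingular
set contains an edge, and Schur complements compose. This proves the first
statement by induction on $|P|$.

Each such step lowers the rank by exactly~2. So if $r\ge2h$ we can perform $h$
steps, and the $2h$ vertices removed form a nonsingular set of the original
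graph. Deleting $2h$ vertices without pivoting lowers the rank by at most $4h$,
which gives the disjoint sets.
\end{proof}

\subsection{Forbidden pivot-minor lemmas.}

\begin{lemma}[A forbidden pattern of edges]\label{lem:pattern}
Let $H$ be a graph on $h$ vertices. Fix graphs on disjoint sets $U$ and $P$, where
$|U|=h$ and $P$ is nonsingular of size $2h$. Then the edges between $U$ and $P$
can be chosen so that $H$ is a pivot-minor of the resulting graph.
\end{lemma}

\begin{proof}
Identify both $U$ and $V(H)$ with $\{1,\dots,h\}$, and let $D$ be the sum of
$A[U]$ and the adjacency matrix of $H$. The form
$\langle x,x'\rangle=x\tr A[P]^{-1}x'$ on $\FF^P$ is alternating and
nondegenerate. It therefore has a basis $e_1,\dots,e_h,e'_1,\dots,e'_h$ in which
$\langle e_i,e'_i\rangle=1$ and all other pairs are orthogonal.

Give vertex $i$ the neighbourhood $x_i=e_i+\sum_{j<i}D_{ij}e'_j$ in $P$. Then
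$\langle x_i,x_j\rangle=D_{ij}$ for all $i,j$. By Lemma~\ref{lem:schur}, the graph
with matrix $A[U]+D$, which is $H$, is a pivot-minor.
\end{proof}

\begin{lemma}[Omitted induced subgraphs]\label{lem:omit}
A proper pivot-minor-closed class omits a split graph, the complement of a
bipartite graph, and a $3$-colourable graph.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pattern} to a graph $H$ outside the class. The adjacency
matrices of the clique $K_{2h}$ and of a perfect matching are their own inverses
over $\FF$. Let $P$ be a clique and $U$ independent for the first claim, let both
be cliques for the second, and let $P$ be a perfect matching and $U$ independent
for the third.
\end{proof}

\section{Graphs Without a Given Bipartite Pivot-Minor}\label{sec:factorial}

In this section $\cF$ is pivot-minor-closed and omits a bipartite graph. By
Lemma~\ref{lem:omit} and (A1), there is $k\ge1$ such that all graphs of $\cF$ are
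$U(k)$-free. We set $t=12k$.

\subsection{Characterization.}

The next lemma is the main step. It concerns the update~\eqref{eq:pivot}, and says
that either $z$ lies in a short list, or $y$ can be read from $z$ and a bounded
number of rows of the updated matrix.

\begin{lemma}[Rank-two updates of a $U(k)$-free graph]\label{lem:key}
Let $M$ be the adjacency matrix of a $U(k)$-free graph on a set $W$ with
$|W|\ge t$. There is a set $Z(M)\subseteq\FF^W$, depending only on $M$ and of size
at most $|W|^t$, with the following property. Let $y,z\in\FF^W$ with
$z\notin Z(M)$, and put $N=M+yz\tr+zy\tr$. Then there are a $t$-set
$I\subseteq W$ and a function $\varphi\colon\FF\times\FF^I\to\FF$ such that
\[
  y_w=\varphi\bigl(z_w,\,N[I,w]\bigr)\qquad\text{for all } w\in W .
\]
\end{lemma}

\begin{proof}
Let $I$ be a $t$-subset of $W$. The columns $M[I,w]$ with $w\notin I$ shatter no
$k$-set. By the Sauer--Shelah lemma they take at most $(et/k)^k<33^k$ values.
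Including the columns with $w\in I$, there are at most $33^k+12k<2^{6k}$ values.
Hence the set
\[
  D_I=\{\,M[I,w]+M[I,w'] : w,w'\in W\,\}
\]
has fewer than $2^{12k}=2^t$ elements. Define
\[
  Z(M)=\{\,z\in\FF^W : z_I\in D_I\text{ for every $t$-set } I\subseteq W\,\}.
\]
Since $D_I\ne\FF^I$, this family shatters no $t$-set. A second application of the
Sauer--Shelah lemma gives $|Z(M)|\le|W|^t$.

Now let $z\notin Z(M)$, and choose $I$ with $z_I\notin D_I$. For every $w\in W$,
\begin{equation}\label{eq:column}
  N[I,w]=M[I,w]+z_w\,y_I+y_w\,z_I .
\end{equation}
Suppose that $z_w=z_{w'}$ and $N[I,w]=N[I,w']$, but $y_w\ne y_{w'}$. Adding the
equations~\eqref{eq:column} for $w$ and $w'$ gives $z_I=M[I,w]+M[I,w']\in D_I$, a
contradiction. So $y_w$ depends only on the pair $(z_w,N[I,w])$.
\end{proof}

\subsection{Enumeration.}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $n\ge t+2$, let $G\in\cF_n$, and let $v=n$. At most $f_{n-1}$ of these graphs
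have $v$ isolated. For the others, let $u$ be the least neighbour of $v$, and
define $W$, $y$ and $z$ as in~\eqref{eq:pivot}. Let $N=A[W]$, and let $M$ be the
adjacency matrix of $G\wedge uv$ on $W$. Then $M$ is the matrix of a $U(k)$-free
graph, and $N=M+yz\tr+zy\tr$.

The graph $G$ is determined by $u$, $y$, $z$ and either one of $M$ and $N$. The two
ways of removing $v$ both give graphs of $\cF_{n-1}$. Once $u$ is known,
\[
  (G\wedge uv)-v\ \text{ determines } M \text{ and } y,
  \qquad\qquad
  G-v\ \text{ determines } N \text{ and } z .
\]

If $z\in Z(M)$, then $G$ is determined by $(G\wedge uv)-v$, by $u$, and by the
position of $z$ in the list $Z(M)$. There are at most $n^{t+1}f_{n-1}$ such
graphs.

If $z\notin Z(M)$, take $I$ and $\varphi$ from Lemma~\ref{lem:key}. Then $G$ is
determined by $G-v$, $u$, $I$ and $\varphi$, since these give $y$. There are at
most $2^{2^{t+1}}n^{t+1}f_{n-1}$ such graphs.

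Altogether,
\[
  f_n\le\bigl(2+2^{2^{t+1}}\bigr)\,n^{t+1}f_{n-1}\qquad(n\ge t+2).
\]
For $2\le n<t+2$ we have $f_n\le2^{n-1}f_{n-1}$. So $f_n\le n^Cf_{n-1}$ for a
suitable $C$ and all $n\ge2$.
\end{proof}

\begin{remark}
The proof gives $f_n\le c^n(n!)^{12k+1}$ for a constant $c$. It also gives a code
of $O(n\log n)$ bits for the graphs of $\cF$, with polynomial-time encoding and
decoding. Indeed, $Z(M)$ can be listed one coordinate at a time. At each stage we
keep the partial vectors that satisfy the constraints $z_I\in D_I$ seen so far,
and by the Sauer--Shelah lemma there are at most $|W|^t$ of them.
\end{remark}

\section{Classes Containing All Bipartite Graphs}\label{sec:bipartite}

In this section $\cF$ is pivot-minor-closed, contains all bipartite graphs, and
omits a graph $H$ on $h$ vertices. Since $f_n\ge2^{\lfloor n^2/4\rfloor}$, a set of
$o(2^{n^2/4})$ graphs is a vanishing proportion of $\cF_n$. We call such a set
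\emph{negligible}.

A partition of the vertices into two parts divides a graph into an \emph{inside
graph}, formed by the edges within the parts, and a \emph{cross graph}, formed by
the edges between them. We write $\eta$ for the binary entropy function, so that a
Hamming ball of radius $\alpha n\le n/2$ in $\FF^n$ has at most
$2^{\eta(\alpha)n}$ points.

\subsection{Characterization.}

A \emph{private neighbour} of $i\in U$ is a vertex outside $U$ whose only
neighbour in $U$ is $i$. Put $q=h\,4^h$ and $s=h\,16^h$.

\begin{lemma}[Private neighbours on two sides]\label{lem:private}
Let $U,Q_1,Q_2$ be disjoint sets with $|U|=s$, and fix all adjacencies except
those between $Q_1$ and $Q_2$. Suppose that each of $Q_1$ and $Q_2$ consists of
$q$ private neighbours of every vertex of $U$. Then the edges between $Q_1$ and
$Q_2$ can be chosen so that $H$ is a pivot-minor.
\end{lemma}

\begin{proof}
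If the graph on $Q_1$ has rank at least $2h$, apply Lemma~\ref{lem:pattern} to a
nonsingular $2h$-subset of $Q_1$ and to $h$ vertices of $Q_2$. The same works with
the sides exchanged. So assume that both ranks are below $2h$.

Group the vertices of $Q_j$ according to their rows in $A[Q_j]$. There are at most
$4^h$ groups on each side. Each group is an independent set, because the diagonal
of $A$ is zero. Every $i\in U$ has at least $h$ private neighbours in some group of
$Q_1$, and at least $h$ in some group of $Q_2$. By the choice of $s$, the same two
groups serve for all vertices of some $h$-set $U'\subseteq U$.

Identify $U'$ with $V(H)$. For each pair $i<j$ on which $H$ differs from the graph
on $U'$, choose a private neighbour of $i$ in the first group and a private
neighbour of $j$ in the second. We can choose all these vertices distinct. Join
the two vertices chosen for each pair, and put no other edge between $Q_1$ and
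$Q_2$. The chosen vertices induce a perfect matching. Its Schur complement changes
exactly the required pairs of $U'$, so Lemma~\ref{lem:schur} gives $H$.
\end{proof}

The next lemma adapts the argument with ``clones'' in~\cite{ABBM}.
Lemma~\ref{lem:private} supplies the obstruction that it needs.

\begin{lemma}[Approximate inside neighbourhoods]\label{lem:clones}
Let $0<\alpha<1/12$ satisfy $\eta(\alpha)<1/4$. There is $b$ such that almost every
$G\in\cF_n$ has a partition $(T_1,T_2)$ and a set $B$ of at most $b$ vertices with
the following properties. Both parts have at least $n/4$ vertices. For each $j$ and
each $w\in T_j$, the neighbourhood of $w$ differs from that of some member of $B$
on at most $2\alpha n$ vertices of $T_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:omit}, statement (A3) applies to $\cF$. For each graph that has
a partition as in (A3), fix one and merge $S_0$ into $S_1$. Call the partition
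$(S_1,S_2)$ together with its inside graph the \emph{frame} of the graph. By (A2),
only $2^{o(n^2)}$ frames occur. Each frame has at most
$2^{|S_1||S_2|}\le2^{n^2/4}$ cross graphs. Hence a condition is met by a negligible
set of graphs if it leaves at most $2^{n^2/4-\Omega(n^2)}$ cross graphs for each
frame. In particular we may assume that $|S_1|,|S_2|\ge n/3$.

\smallskip\noindent\emph{Step 1.} Fix $\delta>0$. We claim that only a negligible
set of graphs have an $s$-set $U$ in which every vertex has at least $\delta n$
private neighbours in $S_1$ and at least $\delta n$ in $S_2$.

Fix the frame, the set $U$, and the edges incident with $U$. There are
$2^{o(n^2)}$ choices. Each side contains $\lfloor\delta n/q\rfloor$ disjoint sets
made of $q$ private neighbours of every vertex of $U$. For each pair of such sets,
one on each side, Lemma~\ref{lem:private} forbids one pattern of edges between
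them. These patterns concern disjoint sets of vertex pairs. So at most
\[
  2^{n^2/4}\bigl(1-2^{-(sq)^2}\bigr)^{\lfloor\delta n/q\rfloor^2}
\]
cross graphs remain, which proves the claim.

\smallskip\noindent\emph{Step 2.} Call two vertices \emph{far on $S_j$} if their
neighbourhoods differ on at least $\alpha n$ vertices of $S_j$, and \emph{close on
$S_j$} otherwise. Let $b'$ be given by (A4) for $(\alpha,s)$, and let $b$ be given
by (A4) for $(\alpha,b')$.

Suppose that $b$ vertices are pairwise far on both sides. Apply (A4) to their
neighbourhoods in $S_1$, and then to the neighbourhoods in $S_2$ of the $b'$
vertices obtained. This gives $s$ vertices whose neighbourhoods have Venn cells of
size $\Omega(n)$ on both sides. By Step~1, this happens only for a negligible set
of graphs.

Let $B$ be a maximal set of vertices that are pairwise far on both sides. We may
now assume that $|B|<b$. By maximality, every vertex is close to some member of
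$B$ on $S_1$ or on $S_2$. Place each vertex in a part $T_j$ such that it is close
to a member of $B$ on $S_j$.

\smallskip\noindent\emph{Step 3.} We claim that $|T_2\cap S_1|\le\alpha n$ outside
a negligible set. Fix the frame, the set $B$ with its incident edges, and
$\lceil\alpha n\rceil$ vertices of $T_2\cap S_1$. There are again $2^{o(n^2)}$
choices. Each of these vertices has at most $b\,2^{\eta(\alpha)n}\le b\,2^{n/4}$
possible neighbourhoods in $S_2$, out of $2^{|S_2|}\ge2^{n/3}$. This leaves
$2^{n^2/4-\Omega(n^2)}$ cross graphs, which proves the claim. By symmetry we may
also assume that $|T_1\cap S_2|\le\alpha n$.

\smallskip
It follows that $|T_j|\ge n/3-\alpha n\ge n/4$. A vertex of $T_j$ differs from a
member of $B$ on fewer than $\alpha n$ vertices of $S_j$, and $T_j$ has at most
$\alpha n$ other vertices.
\end{proof}

\subsection{Enumeration.}

We now compare the number of inside graphs of rank $r$ with the number of cross
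graphs that such an inside graph allows.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\kappa=2^{-2h^2}/(128h^2)$. Choose $\alpha$ as in Lemma~\ref{lem:clones},
small enough that $\eta(2\alpha)<\kappa/4$, and let $b$ be given by that lemma. We
count the graphs that satisfy its conclusion, according to the rank $r$ of the
inside graph of $(T_1,T_2)$.

The partition and the list of neighbourhoods of the members of $B$ can be chosen
in at most $2^{(b+1)n}$ ways. By Lemma~\ref{lem:basis}, the inside graph is
determined by $r$ of its rows. Each row has $n$ possible positions and at most
$b\,2^{\eta(2\alpha)n}$ possible contents. For large $n$, there are thus at most
$2^{\kappa rn/2}$ inside graphs of rank $r$.

Fix one of them, and suppose that $r\ge8h$. One part induces a graph of rank at
least $r/2$. By Lemma~\ref{lem:schur}, this part contains $\lfloor r/8h\rfloor$
disjoint nonsingular sets of size $2h$. The other part contains
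$\lfloor n/4h\rfloor$ disjoint sets of size $h$. Lemma~\ref{lem:pattern} forbids
one pattern of edges for each pair consisting of one set of each kind. So the
number of cross graphs is at most
\[
  2^{n^2/4}\bigl(1-2^{-2h^2}\bigr)^{\lfloor r/8h\rfloor\lfloor n/4h\rfloor}
  \le 2^{n^2/4-\kappa rn}.
\]
Hence at most $2^{n^2/4+(b+1)n-\kappa rn/2}$ graphs arise for this value of $r$.
The sum over all $r>r_0=\max\{8h,\,2(b+2)/\kappa\}$ is negligible.

So almost every graph of $\cF_n$ has a partition whose inside graph has rank at
most $r_0$. By Lemma~\ref{lem:basis}, the number of all graphs with such a
partition is at most
\[
  2^n\cdot\sum_{r\le r_0}(n2^n)^r\cdot2^{n^2/4}=2^{n^2/4+O(n)} .
\]
The bipartite graphs give the lower bound.
\end{proof}

\section{Bounded Rank-Width and Vertex-Minor-Closed Classes}\label{sec:width}

Allen, Lozin and Rao~\cite{ALR} showed that classes of bounded clique-width
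satisfy $f_n\le c^nn!$. We show that the exponential rate exists as soon as the
class is hereditary. The corresponding question for minor-closed classes is due to
Bernardi, Noy and Welsh~\cite{BNW}. The result applies in particular to every class
obtained from the distance-hereditary graphs by forbidding induced subgraphs, even
infinitely many.

\subsection{Growth constants.}

\begin{theorem}[Growth constants at bounded rank-width]\label{thm:growth}
Let $\cF$ be a hereditary class of rank-width at most $k$, and let $u_n$ be its
number of unlabeled graphs on $n$ vertices. Then $(f_n/n!)^{1/n}$ and $u_n^{1/n}$
converge to finite limits.
\end{theorem}

\begin{proof}
If $\cF$ has finitely many unlabeled graphs, both limits are~0. Otherwise
$f_n,u_n\ge1$ for all $n$. Let $G\in\cF_n$, and fix a tree witnessing its
rank-width.

First suppose that $n>2^k$. Descending from the root through larger children, we
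find a cluster $X$ with $2^k<|X|\le2^{k+1}$. Two vertices $w,w'\in X$ have the same
neighbours outside $X$. Thus $G$ is determined by $G-w$, by $w$ and $w'$, and by a
set of at most $2^{k+1}$ vertices on which their neighbourhoods differ. So there is
$C=C(k)$ with
\begin{equation}\label{eq:step}
  f_n\le n^Cf_{n-1},\qquad u_n\le n^Cu_{n-1}\qquad(n\ge2).
\end{equation}

Next let $1\le m<n$. Order the leaves by visiting the larger child of each node
first, and let $X$ consist of the first $m$ leaves. Then $X$ is a disjoint union of
clusters, one for each step to a second child on the path from the root to leaf
number $m+1$. Each such step at least halves the size of the current cluster. So
$X$ has cut-rank $r\le k\log n$.

Let $Y$ be the complement of $X$, and take $X'$ and $Y'$ from
Lemma~\ref{lem:basis}. The graphs $G[X\cup Y']$ and $G[Y\cup X']$ belong to $\cF$,
and together with $X$, $X'$ and $Y'$ they determine $G$. Therefore
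\[
  f_n\le\binom nm\sum_r n^{2r}f_{m+r}\,f_{n-m+r},
  \qquad
  u_n\le\sum_r n^{4r}u_{m+r}\,u_{n-m+r},
\]
where $0\le r\le\min\{k\log n,\,m,\,n-m\}$. In the second bound, the factor
$n^{4r}$ accounts for locating the ordered sets $X'$ and $Y'$ in both unlabeled
graphs.

Now use~\eqref{eq:step} $r$ times on each factor. Both $a_n=\log(f_n/n!)$ and
$a_n=\log u_n$ then satisfy
\[
  a_n\le a_m+a_{n-m}+K\log^2n\qquad(1\le m<n)
\]
for some $K=K(k)$. De Bruijn and Erd\H os~\cite{dBE} proved that such an
inequality, with any nondecreasing error term $\psi(n)\ge0$ for which
$\sum\psi(n)/n^2$ converges, implies that $a_n/n$ has a limit in
$[-\infty,\infty)$.
\end{proof}

\subsection{Vertex-minor-closed classes.}

\begin{proof}[Proof of Theorem~\ref{thm:vm}]
Let $H\notin\cF$. Subdividing every edge of $H$ once gives a bipartite graph.
Complementing locally at each new vertex and then deleting it gives back $H$. So
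$\cF$ omits a bipartite graph. It is also pivot-minor-closed, and
Theorem~\ref{thm:main}(a) gives $f_n\le n^{O(n)}$.

If $\cF$ omits a circle graph, it has bounded rank-width by~\cite{GKMW}, and
Theorem~\ref{thm:growth} applies. Otherwise, draw $m=\lfloor n/\log n\rfloor$
parallel chords labeled $1,\dots,m$. Each of the other $n-m$ chords can be drawn so
that, among these $m$ chords, it crosses exactly those in any prescribed interval.
Different choices of intervals give different labeled graphs, so
$f_n\ge(m^2/2)^{n-m}=n^{(2-o(1))n}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A forbidden pivot-minor determines the order of growth of a class even when
nothing is known about its prime nodes. Table~\ref{tab:summary} collects the
results.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Class} & \textbf{Speed} & \textbf{Example}\\
\midrule
Hereditary, of bounded rank-width & $(\gamma+o(1))^n\,n!$ & distance-hereditary graphs\\
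Pivot-minor-closed, omitting a bipartite graph & at most $n^{O(n)}$ & circle graphs\\
Any other proper pivot-minor-closed class & $2^{n^2/4+O(n)}$ & parity graphs\\
\bottomrule
\end{tabular}
\caption{The speeds established in this paper.}\label{tab:summary}
\end{table}

The main question left open is the exponent in Theorem~\ref{thm:main}(a). Our
constant $C$ depends on the omitted graph through the Ramsey argument behind (A1).
Circle graphs show that it cannot always be taken below~2. We do not know whether
every class in case (a) satisfies $f_n\le c^n(n!)^2$.

Our bounds also do not provide grammars. Appendix~\ref{app:parity} gives one for
parity graphs, and it is natural to ask for which other pivot-minor-closed classes
an exact enumeration is possible.

\appendix

\section{Parity Graphs}\label{app:parity}

Bahrani and Lumbroso~\cite{BL} asked whether the known enumeration of bipartite
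graphs suffices to obtain a grammar for parity graphs. It does, provided that the
split-decomposition is coarsened so that prime bipartite graphs never have to be
counted.

We use graph-labeled trees~\cite{GP}. Each internal node carries a connected graph
with one \emph{marker} vertex for each incident tree edge. Two leaves are adjacent
in the represented graph when the path between them uses an edge of every label it
passes through. \emph{Joining} two adjacent nodes deletes the two markers of their
common tree edge and adds all edges between the neighbourhoods of these markers.
This does not change the represented graph.

Every connected graph on at least three vertices has a unique \emph{reduced}
tree~\cite{Cunningham,GP}. Its labels have at least three vertices, and are
cliques, stars, or prime graphs (graphs on at least five vertices with no split).
No tree edge joins two cliques, or the center of a star to an extremity of another
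star. The graph is a parity graph exactly when all its prime labels are
bipartite~\cite{CDS}.

A pivot on $uv$ acts on the tree by pivoting, in each label between $u$ and $v$, on
the edge used by the path. This follows from~\eqref{eq:pivot}. Pivots preserve
cliques and bipartite graphs, so parity graphs are pivot-minor-closed.

Let $\mathcal B$ be the species of connected bipartite graphs on at least three
vertices. Let $\mathcal B'$ be its derivative, in which one distinguished vertex
does not count towards the size, and let $\mathcal Z$ be an atom.

\begin{theorem}[Grammar for parity graphs]
The species $\mathcal P$ of connected parity graphs is specified by
\begin{align*}
  \mathcal P&=\mathcal Z+\Set_2(\mathcal Z)+\Set_{\ge3}(\mathcal Z+\mathcal R)
     +\mathcal B(\mathcal Z+\mathcal K)-\mathcal K\times\mathcal R,\\
  \mathcal K&=\Set_{\ge2}(\mathcal Z+\mathcal R),\\
  \mathcal R&=\mathcal B'(\mathcal Z+\mathcal K).
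\end{align*}
\end{theorem}

\begin{proof}
The join of two connected labels is connected, and contains a copy of each label as
an induced subgraph. It is bipartite if both labels are: color them so that the two
deleted markers receive opposite colors. So the join is bipartite exactly when both
labels are.

Call a tree \emph{two-sorted} if every label is a clique or a connected bipartite
graph, on at least three vertices, and no two adjacent nodes are of the same kind.
Given the reduced tree of a parity graph, join all adjacent non-clique nodes. This
yields a two-sorted tree. Conversely, given a two-sorted tree, replace each
bipartite label by its own reduced tree. The new labels are stars and prime
bipartite graphs. The resulting tree is reduced, because two adjacent stars come
from the same bipartite label. By the uniqueness of reduced trees, these operations
are inverse to each other. So two-sorted trees correspond bijectively to connected
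parity graphs on at least three vertices.

The species $\mathcal K$ and $\mathcal R$ describe subtrees entered at a clique
node and at a bipartite node. Trees rooted at an internal node are described by
$\Set_{\ge3}(\mathcal Z+\mathcal R)+\mathcal B(\mathcal Z+\mathcal K)$. An edge
between internal nodes has one end of each kind. So trees rooted at such an edge
are described by $\mathcal K\times\mathcal R$, and trees rooted at such an edge
with an orientation by two copies of this species.

The dissymmetry theorem~\cite{BLL}, applied to the tree of internal nodes, states
that unrooted trees are obtained by adding the node-rooted and edge-rooted trees
and subtracting those rooted at an oriented edge. The terms $\mathcal Z$ and
$\Set_2(\mathcal Z)$ add the graphs on one and two vertices.
\end{proof}

\noindent For labeled graphs we substitute the exponential generating function
\[
  B(x)=\frac12\ln\sum_{a,b\ge0}2^{ab}\frac{x^{a+b}}{a!\,b!}-x-\frac{x^2}{2}.
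\]
For unlabeled graphs we substitute the cycle index series of $\mathcal B$, obtained
from that of connected bipartite graphs in~\cite{GDG}. The numbers of unlabeled
connected parity graphs begin $1,1,2,6,18,75$. The last term counts the 73
connected distance-hereditary graphs on six vertices, the $6$-cycle, and the
domino.

\end{document}
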